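\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{qn}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\newtheorem{constr}[thm]{Construction}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\rsat}{rsat}
\numberwithin{equation}{section}

\title{The rainbow saturation number can oscillate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rainbow saturation number $\rsat(n,H)$ is the least size of an edge-coloured graph on $n$ vertices that has no rainbow copy of $H$, but acquires one whenever an edge of any colour is added. Behague, Johnston, Letzter, Morrison, and Ogden proved that $\rsat(n,H)/n$ is bounded for every $H$, and asked whether it always converges. We show that it does not. We also improve their bound to $3(|V(H)|-2)n$ whenever $H$ contains a triangle or has minimum degree at least three, and we prove that $\rsat(n,K_r)/n$ tends to $r+\Theta(r^{1/3})$, closing a gap left by Chakraborti, Hendrey, Lund, and Tompkins.
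\end{abstract}

\section{Introduction}

Given a graph $H$, the \emph{saturation number} $\sat(n,H)$ is the least number of edges in a maximal $H$-free graph on $n$ vertices. K\'aszonyi and Tuza \cite{KT} showed that $\sat(n,H)=O(n)$, and Tuza \cite{Tuza} conjectured that $\sat(n,H)/n$ always converges. Counterexamples for finite families of forbidden graphs have been known for some time (see \cite{CL,Pikhurko}), and very recently Pan, Lu, and Zhang \cite{PLZ} disproved the conjecture itself.

This paper concerns the corresponding problem for graphs whose edges are coloured, not necessarily properly, with colours from $\mathbb N$. A subgraph is \emph{rainbow} if no two of its edges share a colour. An edge-coloured graph is \emph{$H$-rainbow saturated} if it has no rainbow copy of $H$, but one appears whichever non-edge is added and however it is coloured. We write $\rsat(n,H)$ for the least number of edges in such a graph on $n$ vertices. Gir\~ao, Lewis, and Popielarz \cite{GLP} introduced this parameter and conjectured the following result.

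\begin{thm}[Behague, Johnston, Letzter, Morrison, and Ogden \cite{BJLMO}]\label{thm:linear}
If $H$ has at least one edge, then $\rsat(n,H)=O(n)$.
\end{thm}

The authors of \cite{BJLMO} asked, in their Question~6.1, whether this can be sharpened to $\rsat(n,H)=(c(H)+o(1))n$. Chakraborti, Hendrey, Lund, and Tompkins \cite{CHLT} gave a positive answer for complete graphs. Qiu, Lu, Pan, and Xu \cite{QLPX} did so for generalised friendship graphs, and showed that $\rsat(n,H)$ is bounded if $H$ has an isolated edge and is $\Theta(n)$ otherwise. For weak rainbow saturation, Li, Ma, and Xie \cite{LMX} proved that the limit always exists. Our main result answers the question in the negative.

\begin{thm}\label{thm:main}
There is a connected graph $H$ such that
\[
\liminf_{n\to\infty}\frac{\rsat(n,H)}{n}<\limsup_{n\to\infty}\frac{\rsat(n,H)}{n}.
\]
\end{thm}

We take our overall plan from \cite{PLZ}. Every sparse saturated graph will consist of a few universal vertices and a union of pieces of one fixed order. The pieces cannot overlap, since an overlap would allow $H$ to be embedded with the universal vertices in other roles. This imposes a divisibility condition on $n$.

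The pieces in \cite{PLZ} are cliques, and that argument does not carry over to coloured graphs, because overlapping pieces may reuse each other's colours. We use sparse, irregular pieces instead. This requires a different way of counting edges, a second mechanism to saturate the non-edges inside a piece, and control of the colours at the universal vertices.

We also improve the constant in Theorem~\ref{thm:linear}. For an $h$-vertex graph containing a triangle, which is the main case in \cite{BJLMO}, the construction there gives a coefficient $O(h\cdot e(H))$. This is cubic in $h$ for dense graphs.

\begin{thm}\label{thm:coefficient}
Let $H$ be a graph on $h$ vertices that contains a triangle or has minimum degree at least $3$. Then $\rsat(n,H)\le 3(h-2)n$.
\end{thm}

Complete graphs show that this is best possible up to the factor $3$. Indeed, it is proved in \cite{CHLT} that for $r\ge3$ we have $\rsat(n,K_r)=\alpha_rn+O(1)$, where
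\begin{equation}\label{eq:CHLT}
r-2+\tfrac12(r-2)^{1/3}-\tfrac12\le\alpha_r\le r-2+\sqrt{r-1}.
\end{equation}
A slightly weaker upper bound was found independently in \cite{BJLMO}. The authors of \cite{CHLT} expected the truth to be closer to their upper bound. We show that it is the lower bound that has the correct order.

\begin{thm}\label{thm:clique}
If $r\ge 8$, then $\rsat(n,K_r)\le(r+3r^{1/3})n$. Hence $\alpha_r=r+\Theta(r^{1/3})$.
\end{thm}

In Section~\ref{sec:prelim} we define the pieces and prove a lemma about their overlaps. We construct the graph $H$ of Theorem~\ref{thm:main} in Section~\ref{sec:constr}, and prove the required lower bound in Section~\ref{sec:lower}. Theorems~\ref{thm:coefficient} and~\ref{thm:clique} are proved in Sections~\ref{sec:coefficient} and~\ref{sec:cliques}.

\section{Preliminaries}\label{sec:prelim}

We write $\chi(e)$ for the colour of an edge $e$. An \emph{embedding} is an injective homomorphism, and $v\mapsto x$ means that it sends $v$ to $x$. Sections~\ref{sec:coefficient} and~\ref{sec:cliques} use the following special case of \cite[Proposition~2.1]{BJLMO}.

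\begin{prop}\label{prop:complete}
Let $G$ be an $n$-vertex edge-coloured graph with no rainbow copy of $H$. Let $M$ be an independent set such that adding any edge inside $M$, in any colour, creates a rainbow copy of $H$. Then $\rsat(n,H)\le(n-|M|)n$.
\end{prop}

\begin{proof}
Add coloured edges for as long as this is possible without creating a rainbow copy of $H$. In the resulting saturated graph, $M$ is still independent.
\end{proof}

Until the end of Section~\ref{sec:lower}, we fix $\ell=100$, $s=14$ and a sufficiently large integer $k$, and set
\[
m=(k+1)(\ell+1),\quad \Delta=k(\ell+1),\quad d=k+3,\quad \mu=\frac1{\ell+1},\quad \rho=2d-k\mu.
\]

Let $Q$ be the following graph on $m$ vertices. It has $k+1$ \emph{classes} $V_0,\dots,V_k$, and each $V_i$ consists of one \emph{major} vertex $u_i$ and $\ell$ \emph{minor} vertices. Two vertices are adjacent if they lie in different classes and at least one of them is major. Thus major vertices have degree $\Delta$, minor vertices have degree $k$, and the average degree is $\rho-6$.

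Obtain $A$ from $Q$ by deleting all edges between $a:=u_0$ and the minor vertices. The \emph{major vertices of $A$} are $u_1,\dots,u_k$. Each vertex of $A$ is adjacent to at least $k-1$ of them. For every $x\in V_i$ there is an embedding of $A$ in $Q$ with $a\mapsto x$, and by considering degrees we see that
\begin{equation}\label{eq:tight}
\text{every such embedding uses all edges of $Q$ that meet $\{u_j:j\ne i\}$.}
\end{equation}

Next we define a connected graph $F$ on $m+1$ vertices. Take disjoint cliques $S_1,S_2$ of order $s$, and fix $c\in S_1$. The other vertices form an independent set, which is the union of a set $N$ of size $2k$ and sets $M_u$ for $u\in S_1$. These sets are pairwise disjoint, except that $|N\cap M_c|=1$. We take $|M_c|=\ell+7$, and make the other sets $M_u$ as equal in size as possible. Join $N$ completely to $S_2$, and each $M_u$ completely to $S_1\setminus\{u\}$. Note that $c$ has degree $99k-s-5\ge98k$.

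\begin{lem}\label{lem:overlap}
Suppose that each vertex $w$ of an edge-coloured graph is assigned a set $C(w)$ of at most six colours. Let $A_1,A_2$ be rainbow copies of $A$ whose vertex sets intersect but are not equal. Then there is a vertex $w$ and a rainbow embedding of $F$ with $c\mapsto w$ that uses no colour of $C(w)$.
\end{lem}

\begin{proof}
Fix $v_0\in V(A_1)\cap V(A_2)$ and $v_1\in V(A_2)\setminus V(A_1)$. For $i=1,2$ independently, let $Z_i$ be a uniformly random set of $s$ major vertices of $A_i$, and let $E_i$ be the set of edges of $A_i$ meeting $Z_i$. Choose $w\in Z_1$ uniformly. Each of the following holds with probability $1-O(1/k)$.
\begin{enumerate}[label=(\alph*)]
\item The sets $Z_1,Z_2$ are disjoint, $v_0$ is adjacent in $A_1$ to all of $Z_1$, and $v_0,v_1$ are adjacent in $A_2$ to all of $Z_2$.
\item No edge of $E_2$ has a colour in $C(w)$. If an edge of $A_1$ has a colour in $C(w)$, then both its ends are adjacent in $A_1$ to all of $Z_1\setminus\{w\}$, and in particular lie outside this set.
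\item At most $m/2$ edges of $E_2$ have a colour that appears on $E_1$, and none of these edges lies within $Z_2\cup\{v_0,v_1\}$.
\end{enumerate}
This is immediate for (a). For (b), once $w$ is fixed, each of $Z_1\setminus\{w\}$ and $Z_2$ has to avoid at most twelve vertices. For (c), fix $Z_2$ and note that any given colour appears on $E_1$ with probability at most $2s/k$. As $|E_2|\le sm$, Markov's inequality and a union bound give the assertion.

Fix an outcome satisfying (a)--(c), and map $S_i$ onto $Z_i$ with $c\mapsto w$. The set $Z_2$ has $m-s(\ell+1)$ common neighbours in $A_2$. By (c), we can choose $2k$ of them outside $Z_1$, including $v_0$ and $v_1$, whose edges to $Z_2$ have no colour appearing on $E_1$. Map $N$ onto these, sending the vertex of $N\cap M_c$ to $v_0$.

There are $m+1-2s-2k$ vertices of $F$ left, and $A_1$ has at least this many unused vertices, since $v_1\notin V(A_1)$. Say that an unused vertex $v$ \emph{misses} $u\in Z_1$ if $uv\notin E(A_1)$ or $\chi(uv)\in C(w)$. By (b), each unused vertex misses at most one vertex of $Z_1$. At most $\ell+6$ of them miss $w$, and at most $\ell$ miss any other given vertex. We can therefore fill the sets $M_u$ using only edges of $E_1$ with colours outside $C(w)$.
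\end{proof}

\section{The construction}\label{sec:constr}

Besides $A$ and $F$, the graph $H$ contains a part $B$ that only just fails to fit inside $Q$. It will be responsible for saturating the non-edges of $Q$.

\begin{constr}
The graph $B$ has vertex set $R\cup J\cup\{f_1,f_2\}$, where $|R|=s$ and $|J|=(k+1-s)(\ell+1)$. The set $R$ induces a complete graph minus one edge, and is joined completely to $J$. Choose $J_0\subseteq J$ of size $k-s$, and make $J_0\cup\{f_1,f_2\}$ a clique. Choose two vertices $b_1,b_2\in R$ outside the missing edge, and join both to $f_1$ and $f_2$. Thus $b_1$ and $b_2$ are adjacent to all other vertices of $B$. Fix $b\in J\setminus J_0$.

To form $H$, take the disjoint union of $A$, $B$ and $F$, and add the four edges
\[
ab,\quad ab_1,\quad ac,\quad b_2c.
\]
Finally, add a vertex $z$ adjacent to $a$, to the major vertices of $A$, and to all of $B$.
\end{constr}

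Let $H_0$ be the subgraph of $H$ induced by $V(A)\cup V(B)$. The following properties can be read off from the definition.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H:deg} We have $\deg(a)=d+1$ and $\deg(z)>\Delta+3$. The vertices $b_1,b_2,c$ have degree greater than $2k$.
\item\label{H:cost} Every edge other than $ab$ has an end of degree greater than $2k$, or lies in at least $k-s$ triangles.
\item\label{H:tri} Every edge other than $ab,ab_1,ac,b_2c$ lies in at least $12$ triangles. The vertices $a,b,b_1,z$ form a clique.
\item\label{H:conn} Deleting at most one vertex other than $a$ from $H_0$ leaves a connected graph with more than $m$ vertices.
\end{enumerate}

\begin{lem}\label{lem:embed}
Let $x$ be a vertex, $e$ an edge and $e'$ a non-edge of $Q$.
\begin{enumerate}[label=\rm(\roman*)]
\item $B$ does not embed in $Q$.
\item $F-c$ embeds in $Q$.
\item $B-b_1$ embeds in $Q-e$ so that $b\mapsto x$ and the image of $b_2$ is not in $e$.
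\item $B$ embeds in $Q+e'-e$ so that the image of $b_2$ is not in $e$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), the vertices of $R$ would have to go to major vertices, and $J$ would then occupy all classes not containing these. This leaves only minor vertices for the edge $f_1f_2$.

For (ii), put $(S_1\cup S_2)\setminus\{c\}$ on major vertices, and put $N$ in the other classes. Each remaining vertex is non-adjacent to at most one image of $S_1\setminus\{c\}$, and each such image has $\ell$ non-neighbours. So the sets $M_u$ can be filled.

In (iii) and (iv) we put the vertices of $R$ on major vertices, and call their classes \emph{reserved}. To \emph{protect} $e$ means to put the two non-adjacent vertices of $R$ in the two classes meeting $e$.

For (iii), assume that $x\in V_0$, and map the $k$ vertices of $(R\setminus\{b_1\})\cup J_0\cup\{f_1\}$ onto $u_1,\dots,u_k$. If $e$ meets $V_0$, leave the other class meeting $e$ unreserved; otherwise protect $e$. Put $f_2$ on a minor vertex in a reserved class that neither meets $e$ nor contains the image of $b_2$. Put $J\setminus J_0$ in the unreserved classes, with $b\mapsto x$. The edge $e$ is unused in both cases, since all used edges at $V_0$ lead to reserved classes.

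For (iv), reserve the classes meeting $e'$, and put $b_1,b_2$ in classes meeting neither $e$ nor $e'$. If both ends of $e'$ are minor, protect $e$, map $f_1f_2$ to $e'$, and map $J$ onto the unreserved classes with $J_0$ on major vertices.

Otherwise $e'=u_iv$ for a minor vertex $v\in V_i$. If $v\in e$, leave the class of the other end of $e$ unreserved; if not, protect $e$. Map $J_0\cup\{f_1\}$ onto the major vertices of the unreserved classes, and $J\setminus J_0$ onto their minor vertices together with $v$. Put $f_2$ on a minor vertex in a reserved class that avoids $e$, $e'$ and the images of $b_1,b_2$.
\end{proof}

\begin{prop}\label{prop:upper}
If $n\equiv3\pmod m$ and $n\ge4m+3$, then $\rsat(n,H)\le\rho n/2$.
\end{prop}

\begin{proof}
Let $G$ consist of a triangle $P$ joined completely to $(n-3)/m$ disjoint copies of $Q$, with all edges coloured differently. Then $2e(G)=\rho(n-3)+6\le\rho n$.

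Suppose that $H$ embeds in $G$, and let $T$ be the preimage of $P$. Every component of $H-T$ embeds in $Q$. By \ref{H:deg} we have $z\in T$, and $T$ meets $F$ because $F$ is connected and has $m+1$ vertices. So $T$ contains at most one vertex of $H_0$, and by \ref{H:conn} it contains $a$. Then $B$ embeds in $Q$, contrary to Lemma~\ref{lem:embed}(i).

It remains to find a copy of $H$ in $G+xy-e$ for every non-edge $xy$ and edge $e$. Write $P=\{p,q,r\}$, where $r\in e$ if $e$ meets $P$, and $e=pr$ if $e\subseteq P$. Let $X$ be the copy of $Q$ containing $y$. We apply Lemma~\ref{lem:embed} to $X$, with an edge that contains all ends of $e$ lying in $X$.

If $x\notin X$, then by symmetry we may assume that $e$ avoids the copy of $Q$ containing $x$. Embed $A$ in that copy with $a\mapsto x$, embed $B-b_1$ in $X$ with $b\mapsto y$ using (iii), and let $(z,b_1,c)\mapsto(p,q,r)$. If $x\in X$, embed $B$ in $X+xy$ using (iv), embed $A-a$ in another copy of $Q$ avoiding $e$, and let $(z,a,c)\mapsto(p,q,r)$. In both cases, put $F-c$ in a further copy of $Q$ avoiding $e$. The only neighbours of $c$ outside $F$ are $a$ and $b_2$, so $e$ is not used.
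\end{proof}

\section{Completing the proof of Theorem \ref{thm:main}}\label{sec:lower}

In this section we show that the bound in Proposition~\ref{prop:upper} cannot be approached for other values of $n$.

\begin{prop}\label{prop:lower}
There is $\varepsilon>0$ such that the following holds for all sufficiently large $n$. If $G$ is an $H$-rainbow saturated graph on $n$ vertices with $2e(G)\le(\rho+\varepsilon)n$, then $n\equiv3\pmod m$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:upper}, the lower limit is at most $\rho/2$. By Proposition~\ref{prop:lower}, the upper limit is at least $(\rho+\varepsilon)/2$.
\end{proof}

For the rest of the section, $\varepsilon$ is sufficiently small in terms of $k$, and $G$ is as in Proposition~\ref{prop:lower}. Asymptotic notation refers to $n\to\infty$ with $k$ fixed. When a coloured edge $xy$ is added to $G$, a rainbow embedding of $H$ exists, and every such embedding uses $xy$. By choosing the colour we can often prescribe the roles of $x$ and $y$.

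\begin{lem}\label{lem:roles}
Let $x,y$ be non-adjacent vertices with at most $11$ common neighbours, and suppose that $\deg(y)=d$. If $xy$ is added in the colour of an edge at $y$, then every rainbow embedding of $H$ has $a\mapsto x$ and $b\mapsto y$.
\end{lem}

\begin{proof}
By \ref{H:tri}, the preimage of $xy$ is one of $ab,ab_1,ac,b_2c$. The edges at $y$ carry at most $d$ colours, so by \ref{H:deg} the preimage of $y$ can only be $b$.
\end{proof}

\subsection{Finding copies of $Q$}

Our first step uses a count of degrees and common neighbours in the spirit of Cameron and Puleo \cite{CP}. As in \cite{CHLT}, we set aside the vertices of very high degree.

\begin{lem}\label{lem:components}
There is a set $P$ of three vertices such that $\Omega(n)$ components of $G-P$ are copies of $Q$ joined completely to $P$.
\end{lem}

\begin{proof}
Call a vertex \emph{giant} if its degree exceeds $n^{1/4}$, and let $G^-$ be obtained by deleting the $o(n)$ giant vertices. Two vertices of $G^-$ are \emph{far apart} if no path of length at most $3$ joins them in $G^-$. All their common neighbours are then giant. Each vertex of $G^-$ is far from all but $o(n)$ others.

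Degrees will always be taken in $G$. Call a vertex of $G^-$ \emph{large} if its degree is at least $98k$, and \emph{small} otherwise. Since $k$ is large, we have $\rho+1\le2k-2s$. In particular, at least $n/2$ vertices are small.

For $v\in V(G^-)$, let $g(v)$ be its number of giant neighbours, and $\sigma(v)$ its number of neighbours that are giant or large. Give $v$ the charge $\deg(v)+\sigma(v)$ if it is small, and $g(v)+\sigma(v)$ if it is large. Double counting gives $\sum_v(\sigma(v)-g(v))=\sum_{u\text{ large}}(\deg(u)-g(u))$, so the total charge is
\[
\sum_{v\in V(G^-)}\bigl(\deg(v)+g(v)\bigr)\le2e(G)\le(\rho+\varepsilon)n.
\]
Now let each large vertex $u$ with charge less than $\rho$ take
\[
\theta(u)=\frac{\rho-g(u)-\sigma(u)}{\deg(u)-\sigma(u)}
\]
from each of its small neighbours, and put $\theta(u)=0$ for the other large vertices. We have $\theta(u)\le 2k/(96k)\le3\mu$, and the displayed fraction is decreasing in each of $g(u)$, $\sigma(u)$ and $\deg(u)$.

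Write $f$ for the resulting charge. Then $f(u)\ge\rho$ for large $u$, and $f(v)\ge\deg(v)+g(v)$ for small $v$. Comparing with the total charge, we see that
\begin{equation}\label{eq:many}
\text{$\Omega(n)$ small vertices $v$ satisfy $f(v)<\rho+\mu/2$.}
\end{equation}

Call $x\in V(G^-)$ a \emph{root} if, for some $y$ far from $x$, there is an embedding of $H$ in $G+xy$ with $a\mapsto x$ and $b\mapsto y$. In such an embedding, the images of $z$ and $b_1$ are giant, and the images of $c$ and of the major vertices of $A$ are giant or large. Of these $d$ neighbours of $x$, suppose that $j\ge2$ are giant, and let $U$ be the set of the other $d-j$. If $x$ is small, then $f(x)\ge\deg(x)+d-\sum_{u\in U}\theta(u)$, that is,
\begin{equation}\label{eq:charge}
f(x)-\rho\ge(\deg(x)-d)+(j-3)\mu-\sum_{u\in U}(\theta(u)-\mu).
\end{equation}
Note that $j=g(x)$ if $\deg(x)=d$.

\begin{claim}\label{claim:eleven}
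There are $\Omega(n)$ vertices $y$ with $\deg(y)=d$ and $g(y)\le11$.
\end{claim}

\begin{proof}
Each vertex $v$ in \eqref{eq:many} has $\deg(v)+g(v)<2k-2s$, and so $\deg(v)<2k$ and $g(v)<k-s$. If two of them are far apart, then by \ref{H:cost} one of the two is a root. Hence all but $o(n)$ of them are roots.

Let $x$ be such a root. If $u\in U$ is the image of a major vertex of $A$, then $g(u)\ge1$, $\sigma(u)\ge k$ and $\deg(u)\ge\Delta$. Therefore
\[
\theta(u)\le\frac{k+5-k\mu}{k\ell}=\mu+\frac5{k\ell}.
\]
Allowing for the image of $c$, the sum in \eqref{eq:charge} is at most $5/\ell+2\mu\le8\mu$. Thus $\mu/2>(\deg(x)-d)+(j-11)\mu$, which forces $\deg(x)=d$ and $g(x)\le11$.
\end{proof}

Let $x\in V(G^-)$, and let $y$ be any vertex as in Claim~\ref{claim:eleven} that is far from $x$. By Lemma~\ref{lem:roles}, $x$ is a root, so $\sigma(x)\ge d$, and $x,y$ have a common neighbour $v$. Applying the lemma again with the colour $\chi(yv)$ gives two more common neighbours, namely the images of $z$ and $b_1$. Hence
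\begin{equation}\label{eq:three}
\text{$x$ and $y$ have at least three common giant neighbours.}
\end{equation}

We can now use \eqref{eq:charge} for every small vertex, with the better bounds $g(u)\ge3$ and $\sigma(u)\ge d$. These give $\theta(u)\le\mu k\ell/(k\ell-3)$ for the images of the major vertices of $A$, and $\theta(u)\le1/96$ for the image of $c$. So the sum in \eqref{eq:charge} is at most $\mu/2$. It follows that $f(x)\ge\rho+\mu/2$ for every small vertex $x$ outside
\[
Y=\{y:\deg(y)=d\text{ and }g(y)=3\}.
\]
By \eqref{eq:many}, $|Y|=\Omega(n)$. Any two vertices of $Y$ are both far from some third vertex of $Y$. So \eqref{eq:three} shows that all vertices of $Y$ have the same set $P$ of giant neighbours, and then that $P$ is joined completely to $G^-$.

Let $x\in Y$. Choose $y\in Y$ far from $x$ and $r\in P$, and apply Lemma~\ref{lem:roles} with the colour $\chi(yr)$. The edge $yr$ is not used, so $\{z,b_1\}$ maps onto $P\setminus\{r\}$ and the image of $b_2$ is not giant. The path $acb_2b$ now shows that the image of $c$ is giant, and hence is $r$. Thus the image $A_x$ of $A$ avoids $P$, and its major vertices form the clique $K(x)=N(x)\setminus P$.

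Each $u\in K(x)$ therefore has degree at least $\Delta+3$. This gives $\theta(u)\le\mu$, with equality only if
\begin{equation}\label{eq:exact}
\deg(u)=\Delta+3,\qquad g(u)=3,\qquad\sigma(u)=d.
\end{equation}
Call $x\in Y$ \emph{exact} if \eqref{eq:exact} holds for all $u\in K(x)$. We have shown that $f\ge\rho$ throughout $G^-$. Moreover, since the quantities in \eqref{eq:exact} are integers, there is $\delta=\delta(k)>0$ such that $f\ge\rho+\delta$ at every small vertex that is not exact. There are thus at most $(\varepsilon+o(1))n/\delta$ such vertices, and each has a neighbour in $K(x)$ for at most $98k(\Delta+3)$ exact vertices $x$. As $\varepsilon$ is small, there are at least $n/4$ exact vertices $x$ for which all small vertices of $A_x$ are exact.

Fix such an $x$, and write $K=K(x)$ and $X=V(A_x)$. By \eqref{eq:exact}, all edges of $G-P$ that meet $K$ belong to $A_x$, no vertex of $X$ is giant, and each vertex of $K$ has exactly one large neighbour in $X\setminus K$. Any two vertices of $X\setminus K$ have a common neighbour in $K$. So $X\setminus K$ contains exactly one large vertex $u^*$, and it is adjacent to all of $K$.

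Every other $x'\in X\setminus K$ is exact. The set $K(x')$ is a clique of $k$ large vertices, at least $k-1$ of which are in $K$, and so $K(x')\subseteq K\cup\{u^*\}$. In particular, $u^*$ is adjacent to the $k\ell$ vertices of $X\setminus K$ that have a non-neighbour in $K$. Hence $u^*$ satisfies \eqref{eq:exact} too, and all its neighbours are accounted for. Thus $X$ induces a component of $G-P$ isomorphic to $Q$.
\end{proof}

\subsection{Controlling the colours}

We call the components in Lemma~\ref{lem:components} \emph{standard}. Let $x$ be any vertex outside $P$, let $y$ be a minor vertex of a standard component not containing $x$, and let $r\in P$. Add $xy$ in the colour $\chi(yr)$, and call any resulting rainbow embedding of $H$ an \emph{$(x,y,r)$-embedding}. By Lemma~\ref{lem:roles}, it satisfies
\begin{equation}\label{eq:roles}
a\mapsto x,\qquad b\mapsto y,\qquad\{z,b_1\}\mapsto P\setminus\{r\},\qquad c\mapsto r.
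\end{equation}
Here the last assertion holds because the image of $b_2$ lies in the component of $y$, and $c$ is adjacent to both $a$ and $b_2$. Note that all of $B-b_1$ is mapped into the component of $y$.

\begin{lem}\label{lem:colours}
The following statements hold.
\begin{enumerate}[label=\rm(\roman*)]
\item Every vertex of $G-P$ lies in a rainbow copy of $A$ in $G-P$, and every standard component is rainbow.
\item The set $P$ induces a triangle that is not monochromatic. Every other vertex is joined to $P$ in three different colours, none of which appears on this triangle.
\item Edges meeting different standard components have different colours.
\end{enumerate}
\end{lem}

\begin{proof}
The first part of (i) follows from \eqref{eq:roles}. Given two edges of a standard component, choose $x$ in a class meeting neither. By \eqref{eq:tight}, an $(x,y,r)$-embedding uses both edges, so their colours differ.

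An $(x,y,r)$-embedding uses all three edges from $x$ to $P$, as well as the edge $P\setminus\{r\}$. Varying $r$ proves (ii), except for the assertion that the triangle is not monochromatic. For this, join two minor vertices of different standard components in a colour of the triangle. By \ref{H:cost} the new edge is the image of $ab$, so $zb_1$ is mapped to an edge of the triangle with another colour.

For (iii), suppose that edges $e,e'$ of colour $\gamma$ meet different standard components $X,X'$. If $e$ meets $P$, let $x$ be its end in $X$; otherwise choose $x\in X$ in a class not meeting $e$. Define $x'\in X'$ in the same way. Add $xx'$ in colour $\gamma$, take a rainbow embedding of $H$, and let $T$ be the preimage of $P$.

The preimage of $xx'$ is one of $ab,ab_1,ac,b_2c$. In every case, each of $z$ and $c$ is mapped into $X\cup X'\cup P$. So $z\in T$ by \ref{H:deg}, and $T$ meets $F$ since $|V(F)|>m$. Hence $T$ contains at most one vertex of $H_0$. If the preimage of $xx'$ is $ac$ or $b_2c$, we obtain a contradiction from \ref{H:conn} when $a\notin T$, and from Lemma~\ref{lem:embed}(i) when $a\in T$.

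So the preimage is $ab$ or $ab_1$, and we may assume that $a\mapsto x$. The remaining vertex of the triangle $abb_1$ is in $T$, so $A$ avoids $T$ and is mapped onto $X$. The four neighbours of $a$ outside $A$ are then mapped onto $P\cup\{x'\}$. Together with \eqref{eq:tight}, this shows that the embedding uses $e$ as well as $xx'$, a contradiction.
\end{proof}

For $w\notin P$, let $C(w)$ be the set of colours on the six edges within $P\cup\{w\}$.

\begin{lem}\label{lem:noF}
Every rainbow embedding of $F$ in $G-P$ with $c\mapsto w$ uses a colour of $C(w)$.
\end{lem}

\begin{proof}
Suppose that some embedding does not. We will extend it to a rainbow embedding of $H$ in $G$, with $z,a,b_2$ mapped into $P$. By Lemma~\ref{lem:colours}(iii), we can choose two standard components $X,X'$, disjoint from the copy of $F$, such that no edge meeting them has a colour from that copy or from $C(w)$. Fix a minor vertex $y\in X'$.

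We first choose the roles of the vertices of $P$. Given $r\in P$, take an $(x,y,r)$-embedding for one vertex $x$ from each class of $X$. Some vertex $\pi(r)\in P\setminus\{r\}$ is the image of $z$ in at least three of them. For any major vertex $u$ and any edge $e$ of $X$, one of these three embeddings uses both $\pi(r)u$ and $e$, by \eqref{eq:tight}. Hence
\begin{equation}\label{eq:good}
\text{no edge from $\pi(r)$ to a major vertex of $X$ has a colour appearing within $X$.}
\end{equation}
At most one vertex of the triangle $P$ has its two triangle edges coloured alike, and $\pi^2(r)\ne\pi^3(r)$ for all $r$. We can therefore label $P=\{p,q,r\}$ so that $r$ is in the image of $\pi$, $p=\pi(r)$, and $\chi(pq)\ne\chi(pr)$. Let $(z,b_2,a)\mapsto(p,q,r)$. By Lemma~\ref{lem:colours}(ii), the edges $za,zb_2,ac,b_2c$ receive four different colours of $C(w)$.

Next we place $A-a$ in $X$. Take an $(x',y',q)$-embedding with $x'\in X'$ and $y'$ a minor vertex of $X$. It maps $\{z,b_1\}$ onto $\{p,r\}$, so the edges from $p$ and $r$ to the image of $B-b_1$ all have different colours. This image contains a set $K$ of $k$ major vertices of $X$: there are $s-1$ from $R\setminus\{b_1\}$, and at least $k-s+1$ from the clique $J_0\cup\{f_1,f_2\}$. Embed $A-a$ in $X$ with its major vertices on $K$. By \eqref{eq:good} and Lemma~\ref{lem:colours}(i), the edges of $H$ meeting $A-a$ receive different colours.

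Finally we place $B-b_2$ in $X'$. By the definition of $\pi$, there is an $(x,y,r)$-embedding $\varphi$ with $\varphi(z)=p$ and $\varphi(b_1)=q$. Embed $B$ as $\varphi$ does, but with $b_1$ and $b_2$ interchanged. The edges within $V(B)\cup\{z\}$ have the same set of images as under $\varphi$. The edge $ab_1$ goes to $\varphi(cb_2)$, and $ab$ goes to $ry$, which has the colour of $\varphi(ab)$. So the edges of $H$ meeting $B-b_2$ receive different colours.

By Lemma~\ref{lem:colours}(iii) and the choice of $X$ and $X'$, the whole embedding is rainbow, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By Lemma~\ref{lem:colours}(i), the rainbow copies of $A$ in $G-P$ cover all vertices of $G-P$. By Lemmas~\ref{lem:overlap} and~\ref{lem:noF}, any two of them have equal or disjoint vertex sets. Hence $m$ divides $n-3$.
\end{proof}

\section{A smaller coefficient}\label{sec:coefficient}

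The construction in \cite{BJLMO}, which builds on one in \cite{GLP}, uses up to $e(H)$ disjoint copies of $H-x-y$ for an edge $xy$. We show that three overlapping copies are enough. The induction below is adapted from \cite[Section~4]{BJLMO}.

\begin{proof}[Proof of Theorem~\ref{thm:coefficient}]
We may assume that $n>3(h-2)$. Choose an edge $xy$ in a triangle if there is one, and otherwise with $x$ of maximum degree. Put $W=V(H)\setminus\{x,y\}$. Let $N$ and $S$ be the sets of vertices of $W$ adjacent to at least one and to both of $x,y$, respectively. Writing $e_0=e(H[W])$, we have $e(H)=e_0+|N|+|S|+1$.

The graph $G=G(H)$ has an independent set $M$ of size $n-3(h-2)$, and three copies $w_0,w_1,w_2$ of each $w\in W$. Its edges are as follows, where differently named colours are distinct.
\begin{itemize}
\item For $uw\in E(H[W])$, join $u_i$ to $w_j$ in colour $uw$ whenever $i=0$ or $j=0$, and join $u_1$ to $w_1$ in black.
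\item For $w\in N\setminus S$ and $v\in M$, join $v$ to $w_0,w_1$ in colour $w$, and to $w_2$ in black.
\item For $w\in S$ and $v\in M$, join $v$ to $w_0,w_1$ in colour $(v,w)$, and to $w_2$ in colour $(v,w)'$.
\end{itemize}
Any two vertices $v,v'\in M$ form a rainbow copy of $H$ minus the edge $xy$ with the vertices $w_0$. We can avoid the colour $uw$ by switching to $u_1$ and $w_1$, and any of the colours $w$, $(v,w)$, $(v',w)$ by switching to $w_2$. By Proposition~\ref{prop:complete}, it remains to show that $G$ has no rainbow copy of $H$. Suppose that it has one.

If the copy contains two vertices of $M$ and exactly one copy of each $w\in W$, then it has at most $e_0+|N|+|S|<e(H)$ colours. So this does not happen.

If $S=\emptyset$, then $G$ has only $e(H)$ colours, and the copy uses all of them. It thus contains a copy of every $w\in W$, and exactly one vertex of $M$. That vertex has degree at least $|N|=\deg(x)+\deg(y)-2>\deg(x)$, which is impossible.

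If $S\ne\emptyset$, we use induction on $|W|$, keeping $M$ fixed. Suppose that no copy of some $w\in W$ is used. If $S=\{w\}$, then only $e_0+|N|$ colours are available. Otherwise we obtain a rainbow copy of $H-w$ in $G(H-w)$, contradicting the induction hypothesis.

So every $w\in W$ is represented, and at most one vertex of $M$ is used. Since $G-M$ has at most $e_0+1$ colours, exactly one is used, and exactly one $w\in W$ is represented twice. If $w_0$ and $w_1$ are used, there are at most $e_0+1$ colours away from $M$ and at most $|N|$ at $M$. If $w_2$ is used, these numbers are at most $e_0$ and $|N|+1$. In both cases the total is less than $e(H)$.
\end{proof}

\section{Rainbow saturation for cliques}\label{sec:cliques}

As in \cite{BJLMO,CHLT}, we look for a small edge-coloured graph whose largest rainbow cliques can avoid any given vertex or colour.

\begin{lem}\label{lem:clique}
For every $q\ge4$, there is an edge-coloured graph on $q+3\lceil q^{1/3}\rceil$ vertices that has no rainbow $K_{q+3}$, but has a rainbow $K_{q+2}$ avoiding any given vertex, and one avoiding any given colour.
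\end{lem}

\begin{proof}
Let $t=\lceil q^{1/3}\rceil\ge2$, so that $t^2\le q\le t^3$. Take $V=\mathbb Z_q$ and three independent sets $\{a_i\}$, $\{b_i\}$, $\{c_i\}$, where $0\le i<t$, and join all other pairs. For $0\le i,j,l<t$, put $v_{ijl}=it^2+jt+l\in V$. These vertices cover $V$, and are distinct for fixed $i$. Give $a_iv_{ijl}$ the same colour as $b_jc_l$, and otherwise use distinct colours.

A clique of order $q+3$ consists of $V$ and a triple $a_i,b_j,c_l$, so it is not rainbow. On the other hand, all the cliques
\[
V\cup\{b_j,c_l\}\qquad\text{and}\qquad(V\setminus\{v_{ijl}\})\cup\{a_i,b_j,c_l\}
\]
are rainbow. Every vertex is avoided by one of them, and hence so is every colour that occurs only once. The colour of $b_jc_l$ is avoided by $V\cup\{b_{j'},c_l\}$ for $j'\ne j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Apply Lemma~\ref{lem:clique} with $q=r-4$ to obtain a graph on fewer than $r+3r^{1/3}$ vertices. We may assume that $n$ is larger than this. Join the graph completely to an independent set $M$, using distinct new colours, to reach $n$ vertices. There is no rainbow $K_r$, and by the lemma, adding an edge of any colour inside $M$ creates one. The theorem follows from Proposition~\ref{prop:complete} and the lower bound in \eqref{eq:CHLT}.
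\end{proof}

\section{Conclusion and open problems}

Theorem~\ref{thm:main} shows that $\rsat(n,H)/n$, though always bounded, need not converge. Our example relies on having vertices with disjoint neighbourhoods. If $H$ has diameter at most two, then duplicating a vertex together with its colours never creates a rainbow copy of $H$, so the mechanism we used is unavailable.

\begin{qn}
Does $\rsat(n,H)/n$ converge whenever $H$ has diameter two?
\end{qn}

We were not able to remove the factor $3$ from Theorem~\ref{thm:coefficient}, or to extend that theorem to all graphs. In view of Theorem~\ref{thm:clique}, the following bound would be optimal.

\begin{qn}
Is $\rsat(n,H)\le(h+O(h^{1/3}))n$ for every non-empty graph $H$ on $h$ vertices and all sufficiently large $n$?
\end{qn}

\end{document}
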